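\documentclass[reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{RE}

\title{Connected Graphs with Largest Normalized Laplacian Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Gutman, Furtula and Bozkurt that, among connected graphs of a given order, the \emph{Randi\'c energy} is maximized by the sun or by the balanced double sun. We also find all equality cases and show that the result is stable.
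\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues $\lambda_1,\ldots,\lambda_N$ of the normalized Laplacian of a graph $\Gamma$ without isolated vertices lie in $[0,2]$ and have mean $1$. Their total deviation from the mean, $\RE(\Gamma):=\sum_i|\lambda_i-1|$, is the \emph{normalized Laplacian energy} \cite{CFK} or \emph{Randi\'c energy} \cite{BGGC}. It equals $N$ for a disjoint union of edges, and it is natural to ask how large it can be for a connected graph. Cavers, Fallat and Kirkland \cite{CFK} gave the bound $\sqrt{15/28}\,(N+1)\approx0.732\,(N+1)$. Gutman, Furtula and Bozkurt \cite{GFB} conjectured that the maximum is attained by a tree, namely by the \emph{sun} for odd $N$ and by the \emph{balanced double sun} for even $N$. The energy of these trees is $N/\sqrt2+O(1)$. The conjecture has been checked by computer for $N\le10$ (see \cite{CCDR}), and there are results for special families, such as starlike trees, generalized double suns of odd order and coral trees \cite{ABP,AMP,DS,Gao,ZSG}. As far as we know, even the leading coefficient $1/\sqrt2$ had not been established. Here we prove the conjecture for every $N$. We use a basis in which the energy can be estimated one edge at a time. It can be described by applying to small hypergraphs inside $\Gamma$ the construction of Jost and Mulas \cite{JM}, in which the boundary operator of a hypergraph gives two Laplacians with the same non-zero spectrum.

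Section \ref{sec:def} introduces the \emph{rays} and the \emph{core} of a graph. In Section \ref{sec:rays} we read the rays as hyperedges and compute the energy of suns and double suns. In Section \ref{sec:form} we bound the energy of the other graphs by means of a potential and a Dirichlet form on the core, and in Section \ref{sec:local} we estimate both. Section \ref{sec:main} contains the proof of the conjecture (Theorem \ref{main}). Lastly, in Section \ref{sec:stab}, we show that a graph whose energy is close to the maximum consists almost entirely of rays. No computer search is involved: every decimal number below comes from evaluating an explicit expression.

\section{Basic definitions and conventions}\label{sec:def}

Throughout, $\Gamma=(V,E)$ is a simple connected graph on $N\ge2$ vertices. We write $d_v$ for the degree of $v$ in $\Gamma$ and $(e_v)_{v\in V}$ for the standard basis of $\mathbb R^V$. A \emph{leaf} is a vertex with $d_v=1$.

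\begin{definition}
Let $B$ be the symmetric matrix with $B_{vw}=\sqrt{2/(d_vd_w)}$ if $vw\in E$ and $B_{vw}=0$ otherwise. Its eigenvalues are $\sqrt2(1-\lambda_i)$, and the largest is $\sqrt2$. The \emph{defect} of $\Gamma$ is
\[
\Delta(\Gamma):=N-\tr|B|=N-\sqrt2\,\RE(\Gamma).
\]
\end{definition}

Maximizing the energy therefore means minimizing the defect.

\begin{definition}
A \emph{ray} at a vertex $v$ is a path $v,m,l$ with $d_m=2$ and $d_l=1$. The \emph{core} of $\Gamma$ is obtained by deleting the vertices $m$ and $l$ of every ray. In the paths on three and on four vertices, which have two overlapping rays, we agree to count only one of them.
\end{definition}

In all other graphs, two rays can only meet in their common initial vertex. Hence the core is non-empty and connected, and its order has the parity of $N$.

\begin{definition}
We call $\Gamma$ a \emph{sun} if its core has one vertex, and a \emph{double sun} if its core has two vertices. A double sun is \emph{balanced} if the degrees of these two vertices differ by at most $1$.
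\end{definition}

\begin{notation}
For a core vertex $v$, let $p_v$ be the number of rays at $v$ and let $c_v=d_v-p_v$ be its degree in the core. We put
\[
t_v:=\frac{p_v}{d_v},\qquad r_v:=\sqrt{1+t_v},\qquad \eta_v:=\frac{1-t_v}{1+t_v}=\frac{c_v}{2d_v-c_v},
\]
and we drop the subscript when the vertex is clear. We also fix the constants
\[
\kappa:=3-2\sqrt2=0.171572\ldots,\qquad \alpha:=1-\kappa,\qquad \beta:=2-\sqrt2 .
\]
Note that $2\kappa<0.3432$.
\end{notation}

\section{The hypergraph of rays}\label{sec:rays}

Fix a core vertex $v$ with rays $v,m_i,l_i$, where $1\le i\le p$ and $p\geq1$. We regard $m_i$ as a hyperedge $h_i$ with input $v$ and output $l_i$. As in \cite{JM}, we give weight $1$ to the hyperedges and weight each vertex by its degree, which here is its degree in $\Gamma$. The boundary operator and its adjoint are then
\[
\delta f(h_i)=f(v)-f(l_i),\qquad \delta^*\gamma(v)=\frac1d\sum_i\gamma(h_i),\qquad \delta^*\gamma(l_i)=-\gamma(h_i).
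\]
Let $B_v$ be the principal submatrix of $B$ on $v$ and its rays, and put
\[
\mathbf m:=\frac1{\sqrt p}\sum_ie_{m_i},\quad \mathbf l:=\frac1{\sqrt p}\sum_ie_{l_i},\quad
\mathbf u:=\frac{\mathbf l+\sqrt t\,e_v}{r},\quad \mathbf z:=\frac{e_v-\sqrt t\,\mathbf l}{r}.
\]
Thus $e_v=(\mathbf z+\sqrt t\,\mathbf u)/r$.

\begin{lem}\label{rays}
We have $B_v\mathbf m=r\mathbf u$, $B_v\mathbf u=r\mathbf m$ and $B_v\mathbf z=0$. These three vectors are completed to an orthonormal basis by $p-1$ pairs $\mathbf l',\mathbf m'$ that vanish at $v$ and satisfy $B\mathbf l'=\mathbf m'$ and $B\mathbf m'=\mathbf l'$.
\end{lem}

\begin{proof}
The isometry
\[
(f,\gamma)\mapsto\sqrt d\,f(v)e_v-\sum_if(l_i)e_{l_i}+\sum_i\gamma(h_i)e_{m_i}
\]
identifies $B_v$ with the map $(f,\gamma)\mapsto(\delta^*\gamma,\delta f)$. The hyperedge Laplacian is $L^H=\delta\delta^*=I+J/d$, where $J$ is the all-ones matrix. It has the eigenvalue $r^2$ on the constants and the eigenvalue $1$ on their orthogonal complement. The vertex Laplacian $L^V=\delta^*\delta$ has the same non-zero eigenvalues, and $\delta^*$ and $\delta$ exchange the eigenfunctions. This gives the pair $\mathbf u,\mathbf m$ and the $p-1$ other pairs. The latter vanish at $v$ because $\sum_i\gamma(h_i)=0$, so $B$ and $B_v$ agree on them. Since there is one more vertex than there are hyperedges, $L^V$ has a one-dimensional kernel, and it corresponds to $\mathbf z$.
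\end{proof}

We call the $p-1$ pairs \emph{neutral}, since each adds $2$ both to $N$ and to $\tr|B|$. Closed formulas for the energy of suns and double suns are known \cite{AMP}. We derive them in the form that we need.

\begin{cor}\label{suns}
Every sun has defect $\kappa$. The double sun whose core vertices have degrees $a$ and $b$ has $N=2(a+b-1)$ vertices and defect
\begin{equation}\label{eps}
6-2\sqrt2-2\sqrt{2+\varepsilon(a,b)},\qquad \varepsilon(a,b):=\frac{2-(\sqrt a-\sqrt b)^2}{ab}.
\end{equation}
Among the double suns of a given order, only the balanced one has the smallest defect.
\end{cor}

\begin{proof}
For a sun, $r=\sqrt2$ and Lemma \ref{rays} gives $\Delta=3-2\sqrt2$.

For a double sun, discard the neutral pairs and use the vectors $\mathbf l,\mathbf m,e_v$ on each side. What remains is a weighted path on six vertices with squared weights
\[
1,\quad 1-\frac1a,\quad \frac2{ab},\quad 1-\frac1b,\quad 1.
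\]
(If $a=1$ or $b=1$, we have added a separate edge of weight $1$ on that side, which does not change the defect.) Its eigenvalues are $\pm\sqrt2,\pm\sigma,\pm\tau$ with $\sigma,\tau\ge0$. The trace of the square and the determinant give
\[
\sigma^2+\tau^2=2-\frac1a-\frac1b+\frac2{ab},\qquad \sigma\tau=\frac1{\sqrt{ab}}.
\]
Hence $(\sigma+\tau)^2=2+\varepsilon$, which proves \eqref{eps}.

If $a+b\le3$, there is only one double sun of the given order. If $a+b\ge4$ is fixed and $y=\sqrt{ab}$, then $\varepsilon=(2-a-b+2y)/y^2$ is strictly increasing for $0<y\le a+b-2$. This range contains all possible values of $y$.
\end{proof}

\begin{notation}
Let $\Delta_N:=\kappa$ for odd $N$. For even $N$, let $\Delta_N$ be the defect of the balanced double sun.
\end{notation}

In the balanced case $\varepsilon\ge(2-\kappa)/(ab)$. Moreover, $ab\le9$ for $N\le10$ and $ab\le20$ for $N\le16$. Therefore
\begin{equation}\label{targets}
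\Delta_N<2\kappa\ \text{ for all }N,\qquad \Delta_N<0.28\ \text{ for }N\le16,\qquad \Delta_N<0.21\ \text{ for }N\le10 .
\end{equation}

\section{A Dirichlet form on the core}\label{sec:form}

In this section and the next, we assume that the core has at least three vertices and that $\Gamma$ is not a cycle. We shall apply the following elementary inequality in a basis built from Lemma \ref{rays}.

\begin{lem}\label{weights}
Let $(\xi_i)$ be an orthonormal basis of $\mathbb R^V$ and let $b_{ij}:=\xi_i^\top B\xi_j$. Let $\mu_i\ge0$ be weights such that $\mu_i+\mu_j>0$ whenever $b_{ij}\ne0$. Then
\begin{equation}\label{cost}
\tr|B|\le\sum_i\mu_i+\frac12\sum_{i,j:\,b_{ij}\neq0}\frac{b_{ij}^2}{\mu_i+\mu_j}.
\end{equation}
\end{lem}

\begin{proof}
Write $|B|=QB$ with $Q$ symmetric and orthogonal, and let $Q_{ij}:=\xi_i^\top Q\xi_j$. For $b_{ij}\neq0$ we have
\[
b_{ij}Q_{ij}\le\frac{b_{ij}^2}{2(\mu_i+\mu_j)}+\frac{\mu_i+\mu_j}2\,Q_{ij}^2 .
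\]
Now sum over $i,j$ and use that the rows and columns of $(Q_{ij})$ are unit vectors.
\end{proof}

\begin{rmk}
In the standard basis, Lemma \ref{weights} is closely related to bounding the energy by a decomposition into weighted stars, as done by Arizmendi and Gurrola-Viramontes \cite{AG}.
\end{rmk}

\begin{definition}
A core vertex is an \emph{end} if $c=1$, and it is \emph{inner} if $c\ge2$. An inner vertex $w$ is adjacent to $k_w$ ends and to $q_w=c_w-k_w$ inner vertices. It is \emph{plain} if $d_w=q_w=2$, and \emph{special} otherwise. A \emph{triple} is a path of three plain vertices. A \emph{petal} at $w$ is a pair of adjacent plain vertices that are both adjacent to $w$.
\end{definition}

\begin{rmk}\label{structure}
The following facts are immediate from our assumptions.
\begin{itemize}
\item The inner vertices induce a connected graph $\Gamma^\circ$, and every end is adjacent to exactly one of them.
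\item There is at least one special vertex. The plain vertices induce disjoint paths, which we call \emph{chains}. Each chain is joined to the special vertices by two edges.
\item A vertex that carries a petal is special and has degree at least $3$.
\item An inner vertex adjacent to a leaf has degree at least $3$, for otherwise it would be the middle vertex of a ray. The leaf is one of its ends.
\end{itemize}
\end{rmk}

\begin{definition}[Gain and profile]
To each core vertex $v$ we assign a number $g_v$ and a function $\psi_v$ on $(0,\infty)$. If $v$ is an inner vertex adjacent to a leaf, let
\begin{equation}\label{leaftype}
g_v:=-\frac t2,\qquad \psi_v(s):=\frac{e^{-s}}d .
\end{equation}
Otherwise, let
\begin{equation}\label{standard}
g_v:=3-2r-\mu,\qquad \psi_v(s):=\frac{e^{-\mu s}+te^{-rs}}{dr^2}=\frac\eta c\bigl(e^{-\mu s}+te^{-rs}\bigr),
\end{equation}
where
\[
\mu:=\begin{cases}
0&\text{if $v$ is an end},\\
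\eta/\sqrt{2c}&\text{if $v$ is inner and }k=0,\\
7/10&\text{if $v$ is inner, $k\ge1$ and }d=2,\\
2\eta/c&\text{if $v$ is inner, $k\ge1$ and }d\ge3.
\end{cases}
\]
\end{definition}

We write $\langle\psi,\psi'\rangle:=\int_0^\infty\psi\psi'\,ds$ and $\|\psi\|^2:=\langle\psi,\psi\rangle$. The profile of an end is not square integrable, but it is bounded, and we only pair it with profiles of inner vertices.

\begin{definition}[Potential]
For an end $x$ adjacent to the inner vertex $w$, let $\varphi(x):=g_x-2\langle\psi_x,\psi_w\rangle$. The \emph{potential} of an inner vertex $w$ is
\[
U(w):=g_w-q_w\|\psi_w\|^2+\sum_{x\text{ end},\ xw\in E}\varphi(x).
\]
\end{definition}

A plain vertex has gain $\frac12$ and profile $\psi_0(s):=\frac12e^{-s/2}$. Since $\|\psi_0\|=\frac12$, its potential is $0$.

\begin{prop}\label{form}
If $\Gamma$ has $P$ petals, then
\begin{equation}\label{dirichlet}
\Delta(\Gamma)\ge\sum_{w\text{ special}}U(w)+\sum_{vw\in E(\Gamma^\circ)}\|\psi_v-\psi_w\|^2+\Bigl(\frac34-\frac1{\sqrt2}\Bigr)P .
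\end{equation}
If $\Gamma$ has $j$ pairwise disjoint triples, then
\begin{equation}\label{triples}
\Delta(\Gamma)\ge\sum_{w\text{ special}}U(w)+\frac{19}{80}\,j .
\end{equation}
\end{prop}

\begin{proof}
Partition $V$ into \emph{blocks}, each consisting of a core vertex and its rays. We choose a weighted orthonormal basis on each block. The right-hand side of \eqref{cost} then splits into a \emph{cost} for each block and an \emph{interaction} for each pair of blocks.

The vectors of the neutral pairs get weight $\frac12$, so each pair costs $2$. The remaining vectors in the block of $v$ are chosen as follows.
\begin{itemize}
\item In case \eqref{leaftype}, take $\mathbf l,\mathbf m,e_v$ with weights $0,1,1$. They cost $3+t/2$. If $p=0$, take only $e_v$, with weight $1$.
\item In case \eqref{standard}, take $\mathbf m,\mathbf u,\mathbf z$ with weights $0,r,\mu$. By Lemma \ref{rays}, they cost $2r+\mu$. If $p=0$, take only $e_v$, with weight $\mu$.
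\end{itemize}
No two ends are adjacent, so these weights are admissible in Lemma \ref{weights}. In every case, the size of the block minus its cost is $g_v$, and
\[
\psi_v(s)=\frac1{d_v}\sum_i\xi_i(v)^2e^{-\mu_is}.
\]
Two blocks interact only if they are joined by a core edge $vw$, and then their interaction is
\[
\frac2{d_vd_w}\sum_{i,j}\frac{\xi_i(v)^2\xi_j(w)^2}{\mu_i+\mu_j}=2\langle\psi_v,\psi_w\rangle ,
\]
where terms with zero numerator are omitted. Thus $\Delta(\Gamma)\ge\sum_vg_v-2\sum_{vw}\langle\psi_v,\psi_w\rangle$, with sums over the vertices and edges of the core. On the edges of $\Gamma^\circ$ we substitute
\begin{equation}\label{polar}
2\langle\psi_v,\psi_w\rangle=\|\psi_v\|^2+\|\psi_w\|^2-\|\psi_v-\psi_w\|^2 .
\end{equation}
This gives \eqref{dirichlet} without its last term.

To obtain that term, turn each petal $\{a,b\}$ at a vertex $w$ into a single block. Use the vectors $(e_a+e_b)/\sqrt2$ and $(e_a-e_b)/\sqrt2$, with weights $\frac12$ and $\frac1{2\sqrt2}$. In this basis, the block of $B$ is diagonal with entries $\pm1/\sqrt2$, so it costs $\frac34+\frac1{\sqrt2}$. Before the change, $a$, $b$ and the edge $ab$ cost $\frac32$ in total. The interaction with the block of $w$ is still $4\langle\psi_0,\psi_w\rangle$. Hence we save $\frac34-\frac1{\sqrt2}$ per petal, and \eqref{dirichlet} follows.

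For \eqref{triples}, return to the original blocks and turn each of the given triples $a,m,b$ into a single block. As for a ray, we read $m$ as a hyperedge on its two neighbours. That is, we use the vectors
\[
e_m,\qquad \frac{e_a+e_b}{\sqrt2},\qquad \frac{e_a-e_b}{\sqrt2},
\]
and we give them the weights $0,1,\frac14$. The block costs $\frac94$. The profile of $a$ and $b$ becomes $\psi_*(s)=\frac14(e^{-s}+e^{-s/4})$, and $\|\psi_*\|^2=\frac{41}{160}$.

Exactly two edges leave the triple. If they go to different blocks, their interactions are computed as before. They cannot both go to one other triple, since $\Gamma$ is not a cycle. If they both go to the same vertex $w$, the interaction is $2\langle e^{-s},\psi_w\rangle\le4\langle\psi_*,\psi_w\rangle$, so the previous formula is still an upper bound. Now apply \eqref{polar} to the edges of $\Gamma^\circ$ that are not inside one of the given triples, and drop the squared differences. Each special vertex contributes its potential, each remaining plain vertex contributes $0$, and each triple contributes $3-\frac94-\frac{41}{80}=\frac{19}{80}$.
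\end{proof}

\section{Local estimates}\label{sec:local}

We now bound the terms in Proposition \ref{form} from below.

\begin{lem}
Let $0\le t\le1$, $r=\sqrt{1+t}$ and $\eta=(1-t)/(1+t)$. Then
\begin{equation}\label{scalar}
3-2r\ge\kappa+\alpha\eta+\beta\eta t,\qquad \eta t\le\kappa,\qquad \frac{\eta t}r\le0.151 .
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from $3-2r-\kappa=2\eta r^2/(\sqrt2+r)$ and
\[
2r^2-(\sqrt2+r)(\alpha+\beta t)=\beta(r-1)(\sqrt2-r)(r+\sqrt2-1)\ge0 .
\]
The second follows from $\eta t=3-r^2-2/r^2$. For the third, $\eta t/r\le t(1-t)/(1+\frac32t)$, and the quadratic $0.151(1+\frac32t)-t(1-t)$ has negative discriminant.
\end{proof}

For an inner vertex with profile \eqref{standard}, we have $0<\mu\le r$ and $2+t/2\le2r$. Therefore
\begin{equation}\label{norm}
\|\psi\|^2=\frac{\eta^2}{c^2}\Bigl(\frac1{2\mu}+\frac{2t}{\mu+r}+\frac{t^2}{2r}\Bigr)\le\frac{\eta^2}{c^2}\Bigl(\frac1{2\mu}+2t\Bigr)
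\end{equation}
and
\begin{equation}\label{pointwise}
\psi(s)\le\frac{e^{-\mu s}}d,\qquad \|\psi\|^2\le\frac1{2\mu d^2}.
\end{equation}

\subsection{Vertices without ends}

\begin{lem}\label{noends}
Let $w$ be special with $k=0$. If $(c,d)=(2,3)$, then $U(w)>0.1252$. Otherwise, $U(w)>\kappa$.
\end{lem}

\begin{proof}
Here $d\ge3$, $q=c$ and $\mu=\eta/\sqrt{2c}$. By \eqref{scalar} and \eqref{norm},
\[
U(w)\ge\kappa+\eta\Bigl[\alpha-\sqrt{2/c}+t\Bigl(\beta-\frac{2\eta}c\Bigr)\Bigr].
\]
If $c\ge3$, then $\eta\le1-t$ shows that the bracket is at least $0.011-0.081t+\frac23t^2>0$. If $c=2$ and $d\ge5$, then $t\ge\frac35$ and $\eta\le\frac14$, so the bracket is at least $-\kappa+\frac35(\beta-\frac14)>0$.

In the two remaining cases we use the exact formula in \eqref{norm}. For $(c,d)=(2,4)$,
\[
U(w)=\frac83-\sqrt6-\frac1{18}\Bigl(\frac6{1+3\sqrt6}+\frac1{4\sqrt6}\Bigr)=0.171579\ldots>\kappa .
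\]
For $(c,d)=(2,3)$ we have $r=2/\sqrt3$, $\mu=\frac14$ and
\begin{equation}\label{Snorm}
\|\psi_w\|^2=\frac1{16}\Bigl(2+\frac{2}{3(r+1/4)}+\frac1{18r}\Bigr)=0.157669\ldots,
\end{equation}
so that $U(w)=\frac{11}4-2r-2\|\psi_w\|^2>0.1252$.
\end{proof}

\subsection{Vertices with ends}

For an inner vertex $w$, let $n_w$ be the total number of vertices in the blocks of $w$ and of its ends. If $k=q=1$ and $x$ is the end, then $n_w=2+2p_w+2p_x$. This number is even, and it is at least $4$ by Remark \ref{structure}.

\begin{lem}\label{ends}
Let $w$ be an inner vertex with $k\ge1$.
\begin{enumerate}
\item If $k=q=1$, then $U(w)>0.1091$. Moreover, $U(w)>\kappa$ if $n_w\ge6$, and $U(w)>0.235$ if $n_w\ge12$.
\item If $k=1$ and $q\ge2$, then $U(w)>0.26$, unless $d=3$ and the end is a leaf. In that case, $U(w)\ge\frac29$.
\item If $k\ge2$, then $U(w)>0.26$. If $k\ge3$, then $U(w)\ge\frac16+0.096\,k>2\kappa$.
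\end{enumerate}
\end{lem}

\begin{proof}
Symbols without a subscript refer to $w$. Let $A(y):=2\int_0^\infty e^{-ys}\psi_w(s)\,ds$, which is a decreasing function of $y$. An end $x$ adjacent to $w$ has the profile $\eta_x(1+t_xe^{-r_xs})$. Hence, by \eqref{scalar},
\begin{equation}\label{phi}
\begin{split}
\varphi(x)&=3-2r_x-\eta_xA(0)-\eta_xt_xA(r_x)\\
&\ge\kappa+\eta_x\bigl(\alpha-A(0)\bigr)+\eta_xt_x\bigl(\beta-A(r_x)\bigr).
\end{split}
\end{equation}

\emph{Case 1: $w$ is adjacent to a leaf.} Then $d\ge3$ and $A(y)=2/(d(1+y))$. By \eqref{phi}, every end has $\varphi\ge\kappa$, and a leaf has $\varphi=1-2/d$. Since $t=(d-k-q)/d$ and $\|\psi_w\|^2=1/(2d^2)$,
\[
U(w)\ge\frac12+\frac{k+q-4}{2d}-\frac q{2d^2}+(k-1)\kappa .
\]
The right-hand side increases with $q$. For $k=q=1$ we have $n_w=2d-2$, and the bound is $\frac19$ for $d=3$, $\frac7{32}$ for $d=4$ and at least $0.28$ for $d\ge5$. For $k=1$ and $q\ge2$, it is $\frac29$ for $d=3$ and at least $\frac5{16}$ for $d\ge4$. For $k\ge2$, it is at least $\frac16+(k-1)\kappa$. All claims follow in this case.

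From now on, no end adjacent to $w$ is a leaf. Thus $\eta_x=1/(2d_x-1)\le\frac13$, $t_x\ge\frac12$ and $r_x\ge\rho:=\sqrt{3/2}$. Provided that $A(\rho)\le\beta$, we get from \eqref{phi} that
\begin{equation}\label{theta}
\varphi(x)\ge\kappa-\theta\eta_x,\qquad\text{where }\ \theta:=A(0)+\tfrac12A(\rho)-\alpha-\tfrac12\beta .
\end{equation}

\emph{Case 2: $d=2$.} Here $c=2$, $g_w=\frac3{10}$, $\|\psi_w\|^2=\frac5{28}$ and $A(y)=1/(y+0.7)$. So \eqref{theta} holds with $\theta<0.568$. If $k=2$, then
\[
U(w)\ge0.3+2(\kappa-0.568/3)>0.26 .
\]
If $k=1$, then $U(w)=\frac{17}{140}+\varphi(x)$ and $n_w=2d_x$. By \eqref{theta}, $U(w)>0.179$ for $d_x\ge3$, and $U(w)>0.24$ for $d_x\ge6$. For $d_x=2$, the equality in \eqref{phi} gives
\[
U(w)=\frac{17}{140}+3-\sqrt6-\frac{10}{21}-\frac1{6(\rho+0.7)}=0.10915\ldots
\]

\emph{Case 3: $d\ge3$.} Now $\mu=2\eta/c=2/(2d-c)$. By \eqref{scalar}, $A(0)=1+\mu t/r\le1.151$. We have $d\mu\ge1$ in general and $d\mu\ge\frac32$ for $d=3$, so \eqref{pointwise} gives $A(\rho)\le2/(d\mu+d\rho)<0.39$. Hence \eqref{theta} holds with $\theta<0.225$, and every end has $\varphi>0.096$. Since $q\le c-1$,
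\[
U(w)\ge G+\sum_x\varphi(x)>G+0.096\,k,\qquad\text{where }\ G:=g_w-(c-1)\|\psi_w\|^2 .
\]
By \eqref{scalar} and \eqref{norm},
\[
G\ge\kappa+\eta\Bigl(\alpha-\frac{c+7}{4c}\Bigr)+\eta t\Bigl(\beta-\frac{2(c-1)\eta}{c^2}\Bigr).
\]
If $c\ge3$, the last term is non-negative and $G\ge\kappa+\alpha-\frac56=\frac16$, which is enough.

If $c=2$, then $(k,q)$ is $(1,1)$ or $(2,0)$. For $d\ge4$ we have $t\ge\frac12$ and $\eta\le\frac13$, so
\[
G\ge\kappa+\eta\Bigl(\alpha-\frac98+\frac12\Bigl(\beta-\frac16\Bigr)\Bigr)>0.142 .
\]
Thus $U(w)>0.238$ for $k=1$, and $U(w)>0.33$ for $k=2$. For $d=3$ we have $r=2/\sqrt3$, $\mu=\frac12$ and
\[
G=\frac52-2r-\frac1{16}\Bigl(1+\frac2{3(r+1/2)}+\frac1{18r}\Bigr)>0.099 .
\]
Thus $U(w)>0.195$ for $k=1$, and $U(w)>0.29$ for $k=2$. If moreover $k=1$ and $n_w=2d_x+2\ge12$, then $\eta_x\le\frac19$ and $U(w)>0.099+\kappa-0.025>0.24$.
\end{proof}

\begin{ex}
The path on eight vertices has two inner vertices, both with $k=q=1$ and $n_w=4$. Proposition \ref{form} and Lemma \ref{ends} give $\Delta>0.218$. The true value is $0.230\ldots$, so little is lost.
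\end{ex}

\subsection{Edges between plain and special vertices}

\begin{lem}\label{edges}
Let $w$ be special and let $D:=\|\psi_w-\psi_0\|^2$. Then $D\ge\frac1{84}$. If $d\ge3$, then $D>0.016$. If $d\ge3$ and, in addition, $k\ge1$ or $c=2$, then $D>0.0235$.
\end{lem}

\begin{proof}
If $d=2$, then $D=\frac14+\frac5{28}-\frac5{12}=\frac1{84}$. If $k=0$ and $(c,d)=(2,3)$, then \eqref{Snorm} gives
\[
D=\frac14+\|\psi_w\|^2-\frac14\Bigl(\frac43+\frac1{3(r+1/2)}\Bigr)=0.0239\ldots
\]
In the other cases we use $\sqrt D\ge\frac12-\|\psi_w\|$, together with the following bounds.
\begin{itemize}
\item If $k=0$ and $c\ge3$, then by \eqref{pointwise},
\[
\|\psi_w\|^2\le\frac{2d-c}{d^2\sqrt{2c}}\le\frac1{c\sqrt{2c}}<0.37^2 .
\]
\item If $k=0$, $c=2$ and $d\ge4$, then by \eqref{norm} and \eqref{scalar},
\[
\|\psi_w\|^2\le\frac\eta4+\frac{\eta^2t}2\le\frac1{12}+\frac\kappa6<0.34^2 .
\]
\item If $k\ge1$ and $d\ge3$, then by \eqref{leaftype} or \eqref{pointwise}, $\|\psi_w\|^2\le(d-1)/(2d^2)\le\frac19$.\qedhere
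\end{itemize}
\end{proof}

\section{Largest energy}\label{sec:main}

Cycles were excluded above. For them we use a known bound, whose proof we include.

\begin{lem}\label{cycles}
The cycle $C_N$ satisfies $\Delta(C_N)\ge N\kappa/3$. Moreover, $\Delta(C_3)=\Delta_3$, and $\Delta(C_N)>\Delta_N$ for $N\ge4$.
\end{lem}

\begin{proof}
Both $C_3$ and $C_4$ have energy $2$, which settles these cases. For $N\ge5$, the numbers $y_j=|\cos(2\pi j/N)|$, $1\le j\le N$, satisfy $\sum y_j^2=N/2$ and $\sum y_j^4=3N/8$. On $[0,1]$ we have
\[
2+11y^2-4y^4-9y=(2y-1)^2(1-y)(y+2)\ge0 .
\]
Hence $\RE(C_N)=\sum y_j\le2N/3$, that is, $\Delta(C_N)\ge N\kappa/3$. This exceeds $\kappa$ for $N=5$, and it is at least $2\kappa$ for $N\ge6$.
\end{proof}

We can now prove the conjecture of Gutman, Furtula and Bozkurt.

\begin{theorem}\label{main}
Let $\Gamma$ be a connected graph on $N\ge2$ vertices. If $N$ is odd, then
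\[
\RE(\Gamma)\le2+\frac{N-3}{\sqrt2},
\]
with equality if and only if $\Gamma$ is the sun or the triangle. If $N$ is even, then
\[
\RE(\Gamma)\le2+\frac{N-6}{\sqrt2}+\sqrt{4+2\varepsilon(a,b)},\qquad a=\Bigl\lfloor\frac{N+2}4\Bigr\rfloor,\quad b=\Bigl\lceil\frac{N+2}4\Bigr\rceil,
\]
where $\varepsilon$ is as in \eqref{eps}, with equality if and only if $\Gamma$ is the balanced double sun.
\end{theorem}

\begin{proof}
Both inequalities say that $\Delta:=\Delta(\Gamma)\ge\Delta_N$. By Corollary \ref{suns} and Lemma \ref{cycles}, we may assume that the core has at least three vertices and that $\Gamma$ is not a cycle. We then have to show that $\Delta>\Delta_N$. By \eqref{targets}, it always suffices to prove $\Delta\ge2\kappa$.

Call a special vertex \emph{cheap} if it has one of the following two types:
\begin{itemize}
\item type S: $k=0$ and $(c,d)=(2,3)$, so that $U>0.1252$;
\item type T: $k=q=1$ and $n_w=4$, so that $U>0.1091$.
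\end{itemize}
By Lemmas \ref{noends} and \ref{ends}, every other special vertex has $U>\kappa$.

If $\Gamma$ has a triple, then \eqref{triples} gives $\Delta>0.1091+0.2375>2\kappa$. We may therefore assume that every chain has at most two vertices. From now on we use \eqref{dirichlet}, all of whose terms are non-negative. Note that $\frac34-\frac1{\sqrt2}>0.042$. By Lemma \ref{edges}, a petal at $w$, together with its two edges to $w$, therefore contributes more than $0.074$. If $k_w\ge1$, it contributes more than $0.089$.

\emph{Step 1: one special vertex $w$.} Since $\Gamma$ is simple, every chain is a petal at $w$. In particular, $N\equiv k_w+1\pmod 2$.

Suppose that there is no petal. Then $k_w=c_w\ge2$. If $k_w=2$, then $N$ is odd and $\Delta>0.26>\kappa$. If $k_w\ge3$, then $\Delta>2\kappa$.

Suppose that there is a petal. Then $\Delta>0.1091+0.074>\kappa$, so we may assume that $N$ is even. Hence $k_w\ge1$, and also $q_w\ge2$. By Lemma \ref{ends}, either $\Delta>0.26+0.089>2\kappa$, or $d_w=3$ and $w$ is adjacent to a leaf. In the latter case $N=4$, and $\Delta\ge\frac29>\Delta_4$ by \eqref{targets}.

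\emph{Step 2: reduction to two special vertices.} From now on there are at least two special vertices, so $\Delta>0.218$. This settles all odd $N$ and, by \eqref{targets}, all $N\le10$. Let $N\ge12$ be even.

If two special vertices are not cheap, then $\Delta>2\kappa$. Now suppose that there are at least three special vertices. If one of them is not cheap, then $\Delta>0.218+\kappa>2\kappa$. If all are cheap, then $\Gamma^\circ$ is connected with maximum degree at most $2$, so at most two vertices have type T. Hence
\[
\Delta>2\cdot0.1091+0.1252=0.3434>2\kappa .
\]

\emph{Step 3: two special vertices $v$ and $w$, with $v$ cheap.} The graph $\Gamma^\circ$ consists of one or more internally disjoint paths from $v$ to $w$, each with at most two interior vertices, and possibly of some petals. Since $q_v\le2$, there is no petal at $v$. If there is a petal at $w$, then $q_w\ge3$, so $w$ is not cheap and $\Delta>0.1091+\kappa+0.074>2\kappa$. We may thus assume that there are no petals, and then $q_v=q_w$.

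Let $v$ have type T. Then $q_w=1$, and so $k_w\ge1$. If $k_w\ge2$ or $n_w\ge12$, then $\Delta>0.1091+0.235>2\kappa$. Otherwise $k_w=1$ and $n_w\le10$. From
\[
12\le N\le4+2+n_w
\]
we get $n_w\ge6$ and $N\le16$. Hence $\Delta>0.1091+\kappa>0.28>\Delta_N$, by \eqref{targets}.

Finally, let $v$ have type S, so that $q_w=2$. If $k_w\ge1$, then $\Delta>0.1252+\frac29>2\kappa$. If $k_w=0$, then the core is a cycle of even length, hence of length $4$ or $6$. From $12\le N\le6+2+2p_w$ we get $p_w\ge2$, so $w$ is not cheap. Also, there is a chain, and Lemma \ref{edges} applies with $c=2$ to the edges that join it to $v$ and to $w$. Therefore
\[
\Delta>0.1252+\kappa+2\cdot0.0235>0.3437>2\kappa .\qedhere
\]
\end{proof}

\begin{cor}
For every $N\ge4$, the connected graph on $N$ vertices with largest Randi\'c energy is unique, and it is a tree.
\end{cor}

\section{Graphs with almost largest energy}\label{sec:stab}

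The extremal trees have a core with at most two vertices. The same estimates show that the loss of energy grows linearly with the order of the core.

\begin{theorem}\label{stability}
Let $\Gamma$ be a connected graph on $N$ vertices whose core has $C\ge3$ vertices. Then
\[
\RE(\Gamma)\le\frac1{\sqrt2}\Bigl(N-\frac C{100}\Bigr).
\]
\end{theorem}

\begin{proof}
We have to show that $C\le100\Delta$. For cycles this follows from Lemma \ref{cycles}. Otherwise, let $\Sigma$ be the sum of the potentials. By Lemmas \ref{noends} and \ref{ends}, every special vertex has $U(w)\ge(k_w+1)/20$. So the number of special vertices and ends is at most $20\Sigma$.

Let $i$ be the number of chains and let $j$ be the largest number of pairwise disjoint triples. There are at most $2i+3j$ plain vertices. By \eqref{dirichlet} and Lemma \ref{edges}, we have $\Delta\ge\Sigma+i/42$. By \eqref{triples}, we have $\Delta\ge19j/80$. Consequently,
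\[
C\le(20\Sigma+2i)+3j\le84\Delta+13\Delta\le100\Delta .\qedhere
\]
\end{proof}

\begin{cor}
Let $K\ge0$. If $\Gamma$ is connected and $\RE(\Gamma)\ge N/\sqrt2-K$, then $\Gamma$ is obtained by attaching rays to a connected graph on at most $\max\{2,142K\}$ vertices.
\end{cor}

\end{document}
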